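\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\Cb}{Cb}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{A direct proof of Moosa's criterion for Moishezon types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moosa proved that, in a theory of finite $U$-rank with the canonical base
property, a stationary type of rank at least two that is almost internal to a
nonmodular minimal type and admits a diagonal section is Moishezon. The known
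proofs rest on Chatzidakis's structure theory for canonical bases. We give a
short proof that uses only elementary forking calculus and one application of
the canonical base property, in its original form. The hypothesis that the rank
is at least two is not needed.
\end{abstract}

\maketitle

\section{The theorem and its earlier proofs}

We work in $\overline M^{\mathrm{eq}}$, where $\overline M$ is a monster model
of a complete stable theory $T$ in which every finite tuple has finite
$U$-rank. Parameter sets and tuples are small but may be infinite. We write
$\stp(a/B)$ for $\tp(a/\acl(B))$, and $\Cb$ for the algebraic closure of the
canonical base. A \emph{minimal} type is a stationary type of $U$-rank one, and
$\bP$ is the family of all nonmodular (that is, not locally modular) minimal
types.

Let $p\in S(B)$ be stationary, and write $p|F$ for its nonforking extension to
$F\supseteq B$. We recall the definitions from \cite{M}.
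\begin{itemize}
\item $p$ is \emph{almost internal} to a family of types $\bQ$ if there is
$F\supseteq B$ such that each realisation of $p|F$ is algebraic over $F$
together with realisations of types in $\bQ$ whose domains lie in $F$. We call
$F$ a \emph{witness}. The family may consist of a single type.
\item $p$ is \emph{$\bP$-Moishezon} (over $\emptyset$) if for every $b\models p$
and every set $E$, whenever $\stp(B/E)$ is almost $\bP$-internal, so is
$\stp(b/E)$.
\item A \emph{diagonal section} of $p$ is a tuple from $\acl(B)$ that realises
the restriction of $p|\acl(B)$ to $\Cb(p)$.
\item $T$ has the \emph{canonical base property} (CBP) of Pillay \cite{P02} if
$\stp(\Cb(g/F)/g)$ is almost $\bP$-internal for every finite tuple $g$ and every
set $F$.
\end{itemize}

\begin{theorem}\label{main}
Suppose $T$ has the CBP, and let $p$ be a stationary type that is almost
internal to a nonmodular minimal type. If $p$ admits a diagonal section, then
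$p$ is $\bP$-Moishezon. In particular, every stationary type that is almost
internal to a nonmodular minimal type becomes $\bP$-Moishezon on taking the
nonforking extension to a realisation.
\end{theorem}

\subsection*{Earlier proofs}
Moosa \cite[Theorem 3.7]{M} proved this for $U(p)\ge 2$. His proof starts from
Chatzidakis's theorem that the CBP implies the uniform CBP
\cite[Theorem 2.5]{C}. It propagates internality along an alternating chain of
conjugates until the ranks stabilise, and specialises the result to families of
rank one types. It then uses the rich families of curves constructed by Moosa
and Pillay \cite{MP}, which is where $U(p)\ge2$ is needed.

The literature also contains a shorter deduction. Chatzidakis
\cite[Lemma 2.3]{C} showed that, under the CBP, if $\stp(a/C)$ and $\stp(a/E)$
are almost $\bP$-internal, then so is $\tp(a/\acl(C)\cap\acl(E))$. This gives
Proposition~\ref{key} below at once, and hence Theorem~\ref{main} in every rank.
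But the difficulty then lies in her lemma. The most compact proof of it that I
know is Loesch's \cite[2.5, 2.11, 2.12]{L}. He first strengthens the CBP to
almost internality of $\Cb(g/F)$ over $\acl(g)\cap\acl(F)$, and he imports two
further theorems. One is the descent of analysability to intersections, which
Chatzidakis derives from her decomposition theorem for canonical bases
\cite[\S1]{C}. The other is the domination theorem of Palac\'in and Wagner
\cite[Theorem 3.6]{PW}.

\subsection*{What is new}
The contribution here is the proof. It uses none of the results above: there is
no strengthened or uniform CBP, no analysability, decomposition or domination,
and no chains or families of curves. It rests on two observations.
\begin{enumerate}
\item A single rank minimisation reduces the problem to the case where the
relevant minimal type is defined over both base sets (Lemma~\ref{common}).
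\item The one canonical base we take needs to be internal only over a set that is
independent from the realisation under study. The unstrengthened CBP gives
exactly this.
\end{enumerate}
The maximal subtuple argument in Lemma~\ref{section}, and the idea of taking the
canonical base of one witness over another, also occur in Loesch's account
\cite[\S2]{L} of Chatzidakis's work.

\section{Standard facts}

Any set containing a witness is a witness, so almost internality is invariant
under parallelism. If $\bQ$ is invariant under automorphisms fixing the domain
$B$ of $p$, then every $B$-conjugate of a witness is a witness. In that case a
witness can be chosen independent over $B$ from any given set.

Put
\[
I(B)=\{x\in\overline M^{\mathrm{eq}} : \stp(x/B)\text{ is almost $\bP$-internal}\}.
\]
Besides forking calculus we use three textbook facts \cite{P96}. None involves
the CBP, and the appendix recalls why they hold.

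\begin{itemize}
\item[(A)] A tuple lies in $I(B)$ if and only if its strong type over $B$ is
almost $\bP$-internal. The set $I(B)$ is algebraically closed and $B$-invariant,
and it increases with $B$. It contains $B$ and all realisations of types in
$\bP$ with domain in $B$. If $B\subseteq B'$, $x\in I(B')$ and $x\ind_B B'$,
then $x\in I(B)$.

\item[(B)] Every nonalgebraic strong type of finite rank is nonorthogonal to a
minimal type. That is, if $e$ is a finite tuple not in $\acl(M)$, there are
$M'\supseteq M$ and $u\in\acl(M'e)$ with $M'\ind_M e$ and $U(u/M')=1$.

\item[(C)] If a stationary type is almost internal to some $q\in\bP$ and is
nonorthogonal to a minimal type $r$, then it is almost internal to $r$, and
$r\in\bP$.
\end{itemize}

For any set $G$, the set $\Cb(G/F)$ is the algebraic closure of the union of the
sets $\Cb(g/F)$ with $g\subseteq G$ finite. So the CBP gives
$\Cb(G/F)\subseteq I(G)$, and therefore
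\begin{equation}\tag{$*$}\label{cbp}
G\ind_{F\cap I(G)}F\qquad\text{for every set $G$ and every $F=\acl(F)$.}
\end{equation}

\section{The proof}

The two lemmas do not use the CBP.

\begin{lemma}\label{section}
Let $x$ be a finite tuple from $I(E)$, and let $C$ be any set. Then there is
$G\supseteq E$ with $G\ind_E C$ and $x\in\acl(GC)$.
\end{lemma}

\begin{proof}
Take a witness $E'\supseteq E$ with $E'\ind_E xC$. Then
$x\in\acl(E'w_1\dots w_n)$ for some $w_i$ with $U(w_i/E')\le1$. Form $G$ by
adding to $E'$ a maximal subset of the $w_i$ subject to $G\ind_E C$. Each
remaining $w_i$ forks with $C$ over $G$. Since $U(w_i/G)\le 1$, it lies in
$\acl(GC)$.
\end{proof}

\begin{lemma}\label{common}
Suppose $x$ forks with $E$ over $C$. Then there are a set $M$ and a minimal type
$r\in S(M)$, nonorthogonal to $\stp(x/C)$, such that
\begin{equation}\label{free}
x\ind_C M\qquad\text{and}\qquad x\ind_E M .
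\end{equation}
\end{lemma}

\begin{proof}
Fix a finite tuple $e$ from $E$ that forks with $x$ over $C$. Among the sets $M$
satisfying \eqref{free} (the empty set is one), choose one with $U(e/M)$ least.
Since $x\ind_C M$, we have $e\notin\acl(M)$. Take $M'$ and $u$ as in (B).
Conjugating them over $Me$, we may assume $M'\ind_M xCE$. Then $M'$ also
satisfies \eqref{free}, and $U(e/M')=U(e/M)$. So we replace $M$ by $\acl(M')$.
Now $u\in\acl(Me)$, and $r=\tp(u/M)$ is minimal.

As $U(e/Mu)<U(e/M)$, the set $Mu$ fails \eqref{free}. It satisfies the second
condition because $u\in\acl(ME)$. So it fails the first, and thus $x$ forks with
$u$ over $CM$. In particular $u\notin\acl(CM)$, so $u\ind_M C$. Hence $x$ and $u$
are dependent realisations of the nonforking extensions of $\stp(x/C)$ and $r$
to $\acl(CM)$.
\end{proof}

\begin{proposition}\label{key}
Assume the CBP. Suppose $\stp(a/C)=\stp(b/C)$ is almost internal to some
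$q\in\bP$. If $aC\subseteq I(E)$, then $b\subseteq I(E)$.
\end{proposition}

\begin{proof}
Arguing one coordinate at a time, we may assume that $a$ and $b$ are single
elements.

\smallskip
\emph{Step 1: we may assume that the domain of $q$ lies in $C\cap E$.}
If $ab\ind_C E$, then $a$ and $b$ have the same type over $E$ by stationarity,
and we are done. Otherwise apply Lemma~\ref{common} to $x=ab$, obtaining $M$ and
$r$. The type $\stp(ab/C)$ is almost $q$-internal, with the same witness as
$\stp(a/C)$. So by (C), $r\in\bP$, and $\stp(ab/C)$ and hence $\stp(a/C)$ are
almost $r$-internal. Replace $C,E,q$ by $CM,EM,r$. The hypotheses persist because
$ab\ind_C M$. The new conclusion implies the old one by (A), because
$b\ind_E M$.

Note that all realisations of $q$ now lie in $I(E)$.

\smallskip
\emph{Step 2: apply the CBP.}
Choose an algebraically closed witness $F\supseteq C$ with $F\ind_C aE$. Then
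$a\in\acl(Fz)$ for a finite tuple $z$ of realisations of $q$. Since
$az\subseteq I(E)$, Lemma~\ref{section} gives $G\supseteq E$ with
\[
G\ind_E C\qquad\text{and}\qquad az\subseteq\acl(GC).
\]
Put $D=F\cap I(G)$. Then $C\subseteq D$, because $C\subseteq I(E)\subseteq I(G)$.
By \eqref{cbp} we have $G\ind_D F$, hence $az\ind_D F$, and hence $a\ind_{Dz}F$.
As $a\in\acl(Fz)$, it follows that
\[
a\in\acl(Dz).
\]

\emph{Step 3: pass from $a$ to $b$.}
Only $\stp(b/CE)$ matters for the hypotheses and the conclusion, so we may assume
$b\ind_{CE}FG$. Since $F\ind_C E$ and $G\ind_E C$, transitivity gives
\[
b\ind_C F\qquad\text{and}\qquad b\ind_E G .
\]
By the first independence and stationarity, some automorphism fixing $F$
pointwise sends $a$ to $b$. It fixes $D$ and $q$, so $b\in\acl(Dz')$ for a tuple
$z'$ of realisations of $q$. Both $D$ and $z'$ lie in $I(G)$, so $b\in I(G)$. By
the second independence and (A), $b\in I(E)$.
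\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\in S(B)$ be almost internal to $q\in\bP$, let $a$ be a diagonal section,
and put $C=\Cb(p)$. Let $b\models p$, and suppose $B\subseteq I(E)$. The type
$\stp(a/C)=\stp(b/C)$ is parallel to $p$, so it is almost $q$-internal. Also
$aC\subseteq\acl(B)\subseteq I(E)$. By Proposition~\ref{key}, $b\subseteq I(E)$.
Thus $p$ is $\bP$-Moishezon.

For the last assertion, any $a\models p$ is a diagonal section of $p|Ba$.
\end{proof}

\appendix
\section{The textbook facts}

(A) The union of witnesses for the entries of a tuple is a witness for the tuple.
A witness for a tuple is a witness for anything algebraic over it. Let
$B\subseteq B'$. If $F$ is a witness for $\stp(x/B)$ with $F\ind_B xB'$, then
$\acl(FB')$ is a witness for $\stp(x/B')$, which gives monotonicity. The last
assertion is invariance under parallelism, and the others are immediate.

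\smallskip
(B) Work over $M$, and let $n=U(e)$. Take an extension of $\stp(e)$ of rank
$n-1$ realised by $e$, and a finite tuple $u$ interalgebraic with its canonical
base. Then $u$ is not algebraic, so there is $M'$ with $U(u/M')=1$ and
$M'\ind_u e$. Now $U(e/M'u)=n-1$ and $\Cb(e/M'u)=\acl(u)\not\subseteq\acl(M')$.
So $e$ forks with $u$ over $M'$. This gives both $u\in\acl(M'e)$ and $U(e/M')=n$.

\smallskip
(C) Call the type $p$. Over a large enough set $N$ there are dependent
$x\models p|N$ and $u\models r|N$, with $x$ algebraic over $N$ and an
$N$-independent tuple $y$ of realisations of $q|N$. Then $u$ forks with $y$ over
$N$, so $r$ is nonorthogonal to $q$. Enlarge $N$ to exhibit this, and choose $x$
and $y$ again. Each realisation of $q|N$ is now interalgebraic over $N$ with a
realisation of $r$, so $p$ is almost $r$-internal. Finally $r\in\bP$, since local
modularity of minimal types is invariant under nonorthogonality
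\cite[Chapter 2]{P96}.

\end{document}
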